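\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand\E{\operatorname{\mathbb E}\nolimits}
\renewcommand\P{\operatorname{\mathbb P}\nolimits}
\newcommand\Var{\operatorname{Var}}
\newcommand\bbR{\mathbb R}
\newcommand\bbZ{\mathbb Z}
\newcommand\cT{\mathcal T}
\newcommand\cF{\mathcal F}
\newcommand\cE{\mathcal E}
\newcommand\cI{\mathcal I}
\newcommand\cD{\mathcal D}
\newcommand\cV{\mathcal V}
\newcommand\eps{\varepsilon}
\newcommand\ii{\mathrm i}
\newcommand\one{\mathbf 1}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\op{o_{\mathrm P}}
\newcommand\Op{O_{\mathrm P}}
\newcommand\fise{f_{\mathrm{ISE}}}

\begin{document}
\title[Sharp limit theorems for the vertical profile]
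{Sharp limit theorems for the vertical profile of conditioned
Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Devroye and Janson proved that the normalized vertical profile of a
randomly labelled conditioned Galton--Watson tree converges uniformly to
the density of ISE, assuming independent displacements and finite
variances. We show that the discrete derivative converges as well, under
the same moment assumptions, even if the displacements of siblings are
dependent.

For labels in $\bbZ^d$, we prove convergence in $C^s$ when $s<2-d/2$ and
the offspring distribution $\xi$ satisfies an explicit tail condition.
The bound on $s$ is always necessary, and the tail condition is necessary
for independent or bounded displacements. For uniform convergence it
reads $\P(\xi>x)=o(x^{-2}\log^{-2}x)$ when $d=2$ and
$\P(\xi>x)=o(x^{-4})$ when $d=3$.

We also extend the one-dimensional theorem to offspring and displacement
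distributions in stable domains of attraction.
\end{abstract}

\maketitle

\section{Introduction and results}\label{S:intro}

Let $\cT$ be a Galton--Watson tree with offspring distribution $\xi$, and
let $T_n$ be $\cT$ conditioned on $|\cT|=n$. Here $n$ runs through the
integers for which this event has positive probability. Except in
Theorem~\ref{T2}, we assume
\begin{equation}\label{Axi}
\E\xi=1,\qquad 0<\sigma^2:=\Var\xi<\infty.
\end{equation}

The vertices receive labels $L_v\in\bbZ^d$ as follows. A \emph{brood} is
a finite sequence in $\bbZ^d$. Each vertex $v$ of $\cT$ has an
independent copy of a random brood $(\eta_1,\dots,\eta_\xi)$. Its length
$\xi_v$ is the number of children of $v$, and the $i$th child has label
$L_v+\eta_i$. The root has label $0$. The displacements $\eta_i$ may
depend on each other and on $\xi$. Put
\[
\Xi(j):=\#\{i\le\xi:\eta_i=j\},\qquad \mu(j):=\E\Xi(j),\qquad j\in\bbZ^d.
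\]
Since $\E\xi=1$, $\mu$ is a probability distribution, and we let $\eta$
have this distribution. We always assume that the support of $\mu$
generates the group $\bbZ^d$ and that $\E\eta=0$. Except in
Theorem~\ref{T2}(i), we also assume
\begin{equation}\label{Aeta}
\E|\eta|^2<\infty,
\end{equation}
and denote the covariance matrix of $\eta$ by $\Sigma$. This is the
globally centred model of \cite{Marckert,ADGM}. It includes the case of
\emph{independent displacements}, where the $\eta_i$ are independent
copies of $\eta$, independent of $\xi$. It also includes, for example,
binary and ternary trees with their natural embeddings.

The \emph{vertical profile} of $T_n$ is
$X_n(j):=\#\{v\in T_n:L_v=j\}$. For $d=1$ and independent displacements,
Devroye and Janson \cite[Theorem 1.6]{DJ} proved that
$n^{-3/4}X_n(n^{1/4}x)$ converges in distribution, in the uniform
topology, to a rescaling of the density $\fise$ of Aldous's integrated
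super-Brownian excursion (ISE) \cite{AldousISE}. This had been
conjectured by Bousquet-M\'elou and Janson \cite{BMJ}, who proved it for
two labellings of plane trees, and proved the analogue for naturally
embedded binary trees.

Two later results are closest to ours. Chapuy and Marckert \cite{CM}
proved, for naturally embedded binary trees, that the discrete derivative
of the profile converges too. They also showed that $\fise'$ is H\"older
continuous of every order below $1/2$ and of no order above. For
$d\le3$, Le Gall and Lin \cite{LGL} proved convergence of the
finite-dimensional distributions of the profile away from the origin.
They assumed independent displacements, an exponential moment of $\xi$
and $\P(|\eta|>x)=o(x^{-4})$, and they left open whether functional
convergence holds for $d=2,3$. (Lalley and Zheng \cite{LZ} have a related
result for unconditioned branching random walks with Poisson offspring.)

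We treat all dimensions and all degrees of smoothness together. For
$0\le s<2$, let $C_0^s$ be the closure of $C_c^\infty(\bbR^d)$ in the
norm $\|\cdot\|_{C^s}$. This is the supremum norm for $s=0$, the usual
H\"older norm for $0<s<1$, and $\|f\|_\infty+\|Df\|_{C^{s-1}}$ for
$1\le s<2$. To interpolate, fix $B\in C_c^\infty(\bbR^d)$ such that
$\sum_jg(j)B(x-j)$ equals $g(x)$ whenever $x\in\bbZ^d$ or $g$ is affine.
One choice is the tensor product of the functions
$\chi(x)+\frac12(x+1)\chi(x+1)-\frac12(x-1)\chi(x-1)$, where $\chi$ is
smooth, is supported in $(-1,1)$, and satisfies $\sum_j\chi(x-j)=1$. With
$N:=n^{1/4}$, define
\begin{equation}\label{fn}
\cI g(x):=\frac{N^d}n\sum_{j\in\bbZ^d}g(j)B(Nx-j),\qquad
f_n:=\cI X_n.
\end{equation}

For $0\le s<2-d/2$, our tail condition is
\begin{equation}\label{tail}
\P(\xi>x)=o\Bigl(\frac1{H(x)}\Bigr),\qquad
H(x):=\begin{cases}
x^2,& d=1,\ s\le1,\\
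x^2\log^2x,& d=2,\ s=0,\\
x^{4/(4-d-s)},& d+s>2.
\end{cases}
\end{equation}
In the first case it follows from \eqref{Axi}. We call the broods
\emph{concentrated} if $\P(\max_j\Xi(j)\ge c\xi\mid\xi)\ge c$ a.s.\ for
some $c>0$. Bounded displacements have this property. So do independent
ones, since then $\Xi(j)$ is binomial given $\xi$.

\begin{theorem}\label{T1}
Assume \eqref{Axi} and \eqref{Aeta}, and let $d\ge1$ and $0\le s<2$.
\begin{enumerate}
\item[(i)] If $s<2-d/2$ and \eqref{tail} holds, then, with
$\Gamma:=\sigma^{1/2}\Sigma^{-1/2}$,
\[
f_n(x)\dto f(x):=\det(\Gamma)\,\fise(\Gamma x)\qquad\text{in }C_0^s.
\]
\item[(ii)] If $s\ge2-d/2$, then $(f_n)$ is not tight in $C_0^s$.
\item[(iii)] If $s<2-d/2$, the broods are concentrated and \eqref{tail}
fails, then $(f_n)$ is not tight in $C_0^s$.
\end{enumerate}
\end{theorem}

Thus, for independent or bounded displacements, the conditions in (i) are
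necessary and sufficient. In the next two corollaries, $X_n$ is extended
to $\bbR^d$ by ordinary (multi)linear interpolation. They follow because
a tight sequence in $C_0^0$ is equicontinuous in probability, and because
a difference quotient of $f_n$ is a value of $f_n'$ when $d=1$.

\begin{corollary}\label{C1}
Let $d=1$ and assume only \eqref{Axi} and \eqref{Aeta}. Then, in
$C_0(\bbR)^2$,
\[
\Bigl(\frac{X_n(n^{1/4}x)}{n^{3/4}},\
\frac{X_n(n^{1/4}x+1)-X_n(n^{1/4}x)}{n^{1/2}}\Bigr)
\dto\bigl(f(x),f'(x)\bigr).
\]
\end{corollary}

\begin{corollary}\label{C2}
Assume \eqref{Axi} and \eqref{Aeta}, with independent displacements. Then
$n^{d/4-1}X_n(n^{1/4}x)\dto f(x)$ in $C_0(\bbR^d)$ holds for $d=2$ if and
only if $\P(\xi>x)=o(x^{-2}\log^{-2}x)$, and for $d=3$ if and only if
$\P(\xi>x)=o(x^{-4})$.
\end{corollary}

Corollary~\ref{C1} contains the limit theorems of \cite{DJ} and \cite{CM}
quoted above, and Corollary~\ref{C2} answers the question in \cite{LGL}.
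Note that finite variance is not enough when $d=2$; take for example
$\P(\xi>x)\sim x^{-2}\log^{-3/2}x$.

\begin{remark}
Informally, a vertex with $D$ children adds to the profile a peak shaped
like $D$ times the Green function of $\mu$. Condition \eqref{tail} says
that the largest such peak is negligible in $C^s$. The logarithm is that
of the planar Green function.
\end{remark}

We can also dispense with finite variances. Suppose that $\E\xi=1$ and
that $\xi$ is in the domain of attraction of a stable law of index
$\alpha\in(1,2]$. Let $S_n$ be the sum of $n$ independent copies of
$\xi$, and choose $b_n$ such that $(S_n-n)/b_n$ has a non-degenerate
limit. Suppose further that the sum of $\lfloor n/b_n\rfloor$ independent
copies of $\eta$, divided by $N=N_n$, has a non-degenerate limit, and use
this $N$ in \eqref{fn}. We take $b_n=\sqrt n$ if \eqref{Axi} holds and
$N=(n/b_n)^{1/2}$ if \eqref{Aeta} holds, in agreement with the above. Let
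$\nu_n:=n^{-1}\sum_{v\in T_n}\delta_{L_v/N}$.

\begin{theorem}\label{T2}
Let $\xi$ be as just described, with span $1$, and let the displacements
be independent.
\begin{enumerate}
\item[(i)] Let $d=1$ and let $\eta$ be in the domain of attraction of a
stable law of index $\beta\in(1,2]$. Then $\nu_n$ converges in
distribution to a random probability measure with a continuous density
$f$, and $f_n\dto f$ in $C_0^s$ for every $s<\beta-1$.
\item[(ii)] Let $d\le3$, $\E|\eta|^2<\infty$ and $\Var\xi=\infty$. Then
$f_n$ converges in distribution in $C_0^s$ if and only if $d=1$ and
either $s<1$, or $s=1$ and $\alpha=2$.
\end{enumerate}
\end{theorem}

The limit in (i) is the occupation measure of a stable process indexed by
the stable tree; see Marzouk \cite{Marzouk} for the corresponding snakes
with Brownian motion. We do not determine the best range of $s$ when
$\eta$ has infinite variance, nor the exact tail condition for broods
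that are not concentrated.

The proofs use no singularity analysis. We write the profile as the
potential of a martingale, a discrete form of the Tanaka formula for
super-Brownian motion \cite{AL}. The main tool, Lemma~\ref{Ltransfer},
carries martingale inequalities from $\cT$ to $T_n$ with the loss of only
a constant factor. Section~\ref{Sred} reduces convergence to a bound on
high frequencies. This bound is proved in Sections \ref{Sone} and
\ref{Shigh}, and the converse statements in Section~\ref{Snec}.

We write $C,c$ for positive constants that may change from line to line.
They may depend on the brood distribution and on fixed exponents, and
$C_A$ may also depend on $A$. We write $X$ for the profile of $\cT$, and
$\P_n,\E_n$ for conditioning on $|\cT|=n$; the symbols $\Op,\op$ refer to
$\P_n$. For functions on $\bbZ^d$ we use the $\ell^p$ norms $\|g\|_p$,
the pairing $\langle g,h\rangle=\sum_jg(j)h(j)$, and
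$\widehat g(t)=\sum_jg(j)e^{\ii t\cdot j}$. Let $\varphi:=\widehat\mu$.
Then $\varphi(t)\ne1$ for $0\ne t\in[-\pi,\pi]^d$, and under \eqref{Aeta}
\begin{equation}\label{phi}
c|t|^2\le1-\operatorname{Re}\varphi(t)\le|1-\varphi(t)|\le C|t|^2,
\qquad t\in[-\pi,\pi]^d.
\end{equation}

\section{Martingales in conditioned trees}\label{Smart}

In this section the broods are arbitrary, and $\xi$ is critical and in a
stable domain of attraction with index $\alpha\in(1,2]$. This includes
\eqref{Axi}. Put
\[
V(a):=1+\E[\xi^2;\xi\le a],\qquad \tau(a):=\E[\xi;\xi>a].
\]
We recall some standard facts \cite[Section XVII.5]{Feller}, \cite{BGT}.
The sequence $b_n$ and the function $V$ are regularly varying with
indices $1/\alpha$ and $2-\alpha$, and
\begin{equation}\label{V}
nV(b_n)\asymp b_n^2,\qquad \tau(a)\le CV(a)/a.
\end{equation}
If $\alpha=2$, then $\tau(a)=o(V(a)/a)$ as $a\to\infty$. If $\alpha<2$,
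then $\P(\xi>b_n)\asymp1/n$ for large $n$.

Let $W_\ell$ be the total size of $\ell$ independent copies of $\cT$. Put
$\pi_\ell(k):=\P(W_\ell=k)$, $q_n:=\pi_1(n)$ and $F(z):=\E z^{|\cT|}$. By
Dwass \cite{Dwass},
\begin{equation}\label{dwass}
\pi_\ell(k)=\frac\ell k\P(S_k=k-\ell).
\end{equation}
Let $h$ be the span of $\xi$. The local limit theorem
\cite[Theorem 4.2.1]{IL} says that
$b_k\P(S_k=j)-hg((j-k)/b_k)\to0$ uniformly in $j\in h\bbZ$, where the
stable density $g$ is bounded, continuous and positive. Hence
\begin{equation}\label{qn}
\sup_j\P(S_k=j)\le\frac C{b_k},\qquad q_n\sim\frac c{nb_n},\qquad
\P(|\cT|>n)\sim\frac{c'}{b_n}.
\end{equation}

\begin{lemma}\label{Lpi}
For all $k,\ell\ge1$, $\pi_\ell(k)\le Ck^{-1}F(e^{-1/k})^{\ell/2}$.
\end{lemma}

\begin{proof}
Truncation at $b_j$ and \eqref{V} give $\E|S_j-j|\le Cb_j$. For $k\ge2$,
split $S_k-k$ into two independent sums with $\lfloor k/2\rfloor$ and
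$\lceil k/2\rceil$ terms. If $S_k-k=-\ell$, one of them is at most
$-\ell/2$. Applying Markov's inequality to that one and \eqref{qn} to the
other gives $\P(S_k=k-\ell)\le C/\ell$. Thus $\pi_\ell(k)\le C/k$ for all
$k$ and $\ell$.

For $\ell\ge2$, split the $\ell$ trees into two groups in the same way.
If $W_\ell=k$, one group has size at least $k/2$ and the other at most
$k/2$. Therefore
\[
\pi_\ell(k)\le\frac Ck\P(W_{\lfloor\ell/2\rfloor}\le k)
\le\frac{C}k\,eF(e^{-1/k})^{\lfloor\ell/2\rfloor}.
\]
The lemma follows since $F(e^{-1/k})\ge F(e^{-1})>0$.
\end{proof}

\begin{lemma}\label{Lbrood}
For every function $\psi\ge0$ of the brood,
$\E_n\sum_v\psi_v\le Cn\E\psi$. Moreover, if $\mathcal B_n$ is a set of
broods with probability at least $c/n$, then, for large $n$, $T_n$ has a
vertex with brood in $\mathcal B_n$ with probability at least $c'>0$.
\end{lemma}

\begin{proof}
By the cycle lemma, the multiset of broods in $T_n$ is distributed as
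that of $n$ independent broods conditioned on $S_n=n-1$. By \eqref{qn},
this conditioning multiplies the law of the first brood by at most $C$.
This proves the first claim.

Before conditioning, one of the first $n':=\lfloor n/2\rfloor$ broods
lies in $\mathcal B_n$ with probability at least some $c_1>0$. For large
$R$, with probability at least $c_1/2$ we have in addition
$|S_{n'}-n'|\le Rb_n$. On that event the conditional probability of
$S_n=n-1$ is at least $c/b_n$, by the local limit theorem. Since
$\P(S_n=n-1)\le C/b_n$, the second claim follows.
\end{proof}

List the vertices of $\cT$ as $v_1,v_2,\dots$ in breadth-first order, and
let $\cF_m$ be generated by the broods of $v_1,\dots,v_{m\wedge|\cT|}$.
The event $\{|\cT|\ge m\}$ is in $\cF_{m-1}$. On this event, $L_{v_m}$ is
$\cF_{m-1}$-measurable and the brood of $v_m$ is independent of
$\cF_{m-1}$.

\begin{lemma}\label{Ltransfer}
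Let $p\ge2$. Let $(Z_m)_{m=0}^n$ be an adapted process in a separable
Banach space, with $Z_0=0$. Suppose that for some constant $\kappa$ and
all $0\le m<m'\le n$,
\begin{equation}\label{hyp}
\E\bigl[\|Z_{m'}-Z_m\|^p\bigm|\cF_m\bigr]
\le\kappa\E\bigl[|\cT|\wedge m'-|\cT|\wedge m\bigm|\cF_m\bigr].
\end{equation}
Then $\E_n\|Z_n\|\le C(\kappa n)^{1/p}$.
\end{lemma}

\begin{proof}
Let $Y_m:=1+\sum_{i\le m\wedge|\cT|}(\xi_{v_i}-1)$ be the number of
vertices that have been found but not explored after $m$ steps, and let
$\rho_m:=\P(|\cT|=n\mid\cF_m)$. For $m<n$ we have
$\rho_m=\pi_{Y_m}(n-m)$, which is $0$ if $Y_m=0$.

Cut $[0,n]$ at the points $n-\lfloor n2^{-j}\rfloor$, $j\ge0$. A block
then runs from $m=n-k$ to $m'=n-\lfloor k/2\rfloor$, where
$k=\lfloor n2^{-j}\rfloor\ge1$. Put $U:=\|Z_{m'}-Z_m\|$. It suffices to
prove $\E_nU\le C(\kappa k)^{1/p}$ and sum over $j$. Lemma~\ref{Lpi}
gives $\rho_{m'}\le C/k$; this is trivial if $k=1$.

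For the first block, \eqref{hyp} and \eqref{qn} give
\[
\E_nU^p=\frac{\E[U^p\rho_{m'}]}{q_n}
\le\frac{C\kappa\E(|\cT|\wedge n)}{nq_n}\le C\kappa n.
\]

For the other blocks, $m\ge n/2$. The right side of \eqref{hyp} is at
most $\kappa k$, so H\"older's inequality with weight $\rho_{m'}$ yields
\begin{equation}\label{holder}
\E[U\rho_{m'}\mid\cF_m]
\le\E[U^p\rho_{m'}\mid\cF_m]^{1/p}\rho_m^{1-1/p}
\le C\kappa^{1/p}\rho_m^{1-1/p}.
\end{equation}
By \eqref{qn} and Karamata's theorem, $-\log F(e^{-x})$ is regularly
varying at $0$ with index $1/\alpha>0$. Hence there is $c_0>0$ such that
$F(e^{-x})^{1/4}\le F(e^{-c_0x})$ for $0<x\le1$. With $z:=e^{-c_0/k}$,
Lemma~\ref{Lpi} and $p\ge2$ now give
\[
\rho_m^{1-1/p}\le Ck^{1/p-1}F(z)^{Y_m}\one\{Y_m>0\}.
\]
By the branching property, and since $q_i\le Cq_n$ for $i\ge n/2$,
\[
\E\bigl[F(z)^{Y_m};Y_m>0\bigr]=\E\bigl[z^{|\cT|-m};|\cT|>m\bigr]
=\sum_{i\ge1}q_{m+i}z^i\le Ckq_n.
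\]
Taking expectations in \eqref{holder}, we obtain
$q_n\E_nU\le C(\kappa k)^{1/p}q_n$.
\end{proof}

We apply this to the following sums. For $0<a\le\infty$, let
$\mu^a:=\E[\Xi;\xi\le a]$ and
\[
M^a:=\sum_{v}\bigl(\one\{\xi_v\le a\}\Xi_v-\mu^a\bigr)(\cdot-L_v),
\qquad
\Pi^a:=\sum_{v:\,\xi_v>a}\Xi_v(\cdot-L_v),
\]
and let $M:=M^\infty$. Every vertex except the root is the child of
exactly one vertex, so
\begin{equation}\label{tanaka}
X-\mu*X=\delta_0+M.
\end{equation}
The function $\mu-\mu^a\ge0$ has total mass $\tau(a)$. Using
Lemma~\ref{Lbrood} for the inequality, we have
\begin{equation}\label{big}
M-M^a=\Pi^a-X*(\mu-\mu^a),\qquad \E_n\|M-M^a\|_1\le Cn\tau(a).
\end{equation}

\begin{lemma}\label{Lmart}
Let $p>2$, and let $(g_i)$ be a countable family of real functions on
$\bbZ^d$ such that
\[
\sup_i\sum_yg_i(y)^2\le A_0,\qquad \sup_y\sum_ig_i(y)^2\le A_2,\qquad
\sup_y\sum_i|g_i(y)|^p\le A_p.
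\]
Then, for all $a,u\in(0,\infty)$,
\begin{multline*}
\E_n\Bigl[\Bigl(\sum_i|\langle M^a,g_i\rangle|^p\Bigr)^{1/p};\
\|X\|_\infty\le u\Bigr]\\
\le C\Bigl(nV(a)A_2\bigl(uV(a)A_0\bigr)^{p/2-1}
+nA_p\E[\xi^p;\xi\le a]\Bigr)^{1/p}.
\end{multline*}
\end{lemma}

\begin{proof}
Let $J_m$ be the indicator of the event that $|\cT|\ge m$ and no label
occurs more than $u$ times among $v_1,\dots,v_m$. It is
$\cF_{m-1}$-measurable. Hence
\[
D_m(i):=J_m\bigl\langle\one\{\xi_{v_m}\le a\}\Xi_{v_m}-\mu^a,\
g_i(L_{v_m}+\cdot)\bigr\rangle
\]
are martingale differences. The function
$\lambda:=\E[\xi\,\Xi;\xi\le a]$ has total mass at most $V(a)$. By the
Cauchy--Schwarz inequality,
\[
s_m(i):=\E[D_m(i)^2\mid\cF_{m-1}]
\le J_m\sum_y\lambda(y)g_i(L_{v_m}+y)^2.
\]
Consequently $\sum_ms_m(i)\le uV(a)A_0$ and
$\sum_is_m(i)\le J_mV(a)A_2$. By Minkowski's and Jensen's inequalities,
\[
\sum_i\E[|D_m(i)|^p\mid\cF_{m-1}]\le2^pJ_mA_p\E[\xi^p;\xi\le a].
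\]
Rosenthal's inequality for martingales \cite[Theorem 21.1]{Burk} states
that
\[
\E\Bigl|\sum_jD_j(i)\Bigr|^p
\le C\E\Bigl(\sum_js_j(i)\Bigr)^{p/2}+C\sum_j\E|D_j(i)|^p.
\]
Apply it to $m<j\le m'$, conditionally on $\cF_m$. Bound
$(\sum_js_j(i))^{p/2}$ by $(uV(a)A_0)^{p/2-1}\sum_js_j(i)$, and sum over
$i$. This shows that the $\ell^p$-valued process
$Z_m:=\sum_{j\le m}D_j$ satisfies \eqref{hyp} with
\[
\kappa=CV(a)A_2\bigl(uV(a)A_0\bigr)^{p/2-1}+CA_p\E[\xi^p;\xi\le a].
\]
If $|\cT|=n$ and $\|X\|_\infty\le u$, then
$Z_n(i)=\langle M^a,g_i\rangle$. The result follows from
Lemma~\ref{Ltransfer}.
\end{proof}

For $A\ge1$, let $\cE_A$ be the event $\{\|X\|_\infty\le An/N^d\}$. Take
the $g_i$ to be the translates $K(x-\cdot)$ of a real function $K$. By
\eqref{V}, we obtain for $a\le b_n$
\begin{multline}\label{conv}
\E_n\bigl[\|K*M^a\|_p;\cE_A\bigr]\\
\le CA^{1/2}b_nN^{d/p-d/2}\|K\|_2
+C\bigl(n\E[\xi^p;\xi\le a]\bigr)^{1/p}\|K\|_p.
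\end{multline}

\section{Reduction to high frequencies}\label{Sred}

We first need convergence of the measures $\nu_n$. Under \eqref{Axi} and
\eqref{Aeta}, this is essentially contained in \cite[Theorem 1.1]{ADGM}.
We include a short proof, by the method of Aldous \cite{AldousIII}, that
covers every dimension and span.

The $r$th moment measure of ISE \cite{AldousISE} is the joint law of the
values at the leaves of a standard Brownian motion, started at $0$ and
indexed by the following random tree. Its shape is one of the $(2r-3)!!$
binary trees with a root of degree one and $r$ numbered leaves. For each
shape, the $2r-1$ edge lengths $y_e$ have density $ye^{-y^2/2}$, where
$y:=\sum_ey_e$. The case $r=2$ shows that ISE is not deterministic.

\begin{lemma}\label{Lweak}
In the settings of Theorems \ref{T1} and \ref{T2}, $\nu_n$ converges in
distribution, for the weak topology, to a random probability measure
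$\nu$. In Theorem~\ref{T1}, $\nu$ is the image of ISE under
$\Gamma^{-1}$.
\end{lemma}

\begin{proof}
Let $U_1,\dots,U_r$ be independent uniform vertices of $T_n$. It suffices
to show that $\mathbf L:=(L_{U_i}/N)_{i\le r}$ converges in distribution
for each $r$. Indeed, $(\nu_n)$ is then tight, and the moment measures of
its limit points are determined.

Consider Theorem~\ref{T1}. Fix a shape and integers $k_e\ge0$, and let
$K:=\sum_ek_e$. Consider the $r$-tuples of vertices of $\cT$ whose
ancestral lines form a tree of this shape, with $k_e$ vertices of
outdegree one on the edge $e$. Summing over these tuples amounts to
marking one child at each of these $K$ vertices, and an ordered pair of
children at each of the $r-1$ branch points. The laws of the broods are
thereby weighted by $\xi$ and $\xi(\xi-1)$, which have means $1$ and
$\sigma^2$.

Let $\E^*$ refer to independent broods with these weighted laws,
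normalized, and with uniformly chosen marks. Let $\ell$ be $r$ plus the
number of unmarked children. The rest of $\cT$ consists of $\ell$
independent copies of $\cT$. So, for bounded continuous $g\ge0$, our
tuples contribute
\begin{equation}\label{spine}
n^{-r}\sigma^{2r-2}\E^*\bigl[g(\mathbf L)\,\pi_\ell(n-K-r+1)/q_n\bigr]
\end{equation}
to $\E_ng(\mathbf L)$. At each of the $K$ vertices, the marked
displacement has law $\mu$ and the number of unmarked children has mean
$\sigma^2$.

Take $k_e=\lfloor y_e\sqrt n/\sigma\rfloor$. Then
$\ell/\sqrt n\to\sigma y$ in probability. By \eqref{dwass} and the local
limit theorem, whose congruence condition holds automatically,
\[
n^{-1/2}\pi_\ell(n-K-r+1)/q_n\to\sigma ye^{-y^2/2}
\]
in probability. The label increments along the edges, divided by $N$,
converge to independent centred Gaussian vectors with covariances
$y_e\Sigma/\sigma$. Writing the sum of \eqref{spine} over $(k_e)$ as an
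integral over $(y_e)$ gives a factor $(\sqrt n/\sigma)^{2r-1}$, and all
powers of $n$ and $\sigma$ cancel. By Fatou's lemma,
$\liminf\E_ng(\mathbf L)$ is at least the integral of $g$ against the
claimed limit. That limit is a probability measure, so the same bound for
$\|g\|_\infty-g$ gives convergence.

In Theorem~\ref{T2}, the height process of $T_n$, with heights divided by
$n/b_n$ and time by $n$, converges in distribution to a continuous
process \cite[Theorem 3.1]{Duq}. Hence the edge lengths of the subtree
spanned by the root and $U_1,\dots,U_r$, divided by $n/b_n$, converge
jointly. Given $T_n$, the label increments along these edges are
independent sums of copies of $\eta$. Thus $\mathbf L$ converges by the
choice of $N$.
\end{proof}

We use a standard dyadic decomposition. Fix a real even Schwartz function
$\phi$ on $\bbR^d$ whose Fourier transform $\widehat\phi$ is $1$ for
$|t|\le1$ and $0$ for $|t|\ge2$. For $r\ge1$, the function
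$\phi_r(j):=r^{-d}\phi(j/r)$ on $\bbZ^d$ has transform $\widehat\phi(rt)$
on $[-\pi,\pi]^d$. Let $r_k:=2^{-k}N$ for $k\ge0$, and define
\[
R_kg:=\begin{cases}\phi_{r_k}*g,&r_k\ge1,\\ g,&r_k<1,\end{cases}
\qquad Q_k:=R_k-R_{k-1}\quad(k\ge1).
\]
Then $Q_k=0$ if $r_k<1/2$, and the multiplier $\widehat Q_k$ is bounded
and supported in $1/(2r_k)\le|t|\le C/r_k$. Also
$\|R_0X\|_\infty\le Cn/N^d$ when $|\cT|=n$.

Let $\nabla^i$ denote the differences of order $i$. For $r_k\ge1/2$,
$i\le2$ and $1\le p\le\infty$, we have
\begin{equation}\label{bern}
\|\nabla^iQ_kg\|_\infty\le Cr_k^{-i-d/p}\|Q_kg\|_p.
\end{equation}
This is trivial for $r_k<2$. Otherwise it follows from
$Q_kg=\phi_{r_k/2}*Q_kg$ and H\"older's inequality. Since the
interpolation is local and reproduces affine functions,
\begin{equation}\label{interp}
\|D^i\cI g\|_\infty\le Cn^{-1}N^{d+i}\|\nabla^ig\|_\infty,
\qquad i=0,1,2.
\end{equation}
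If $\|D^if\|_\infty\le\Lambda^i$ for $i=0,1,2$, with $\Lambda\ge1$, then
$\|f\|_{C^s}\le C\Lambda^s$. Hence \eqref{bern} and \eqref{interp} give
\begin{equation}\label{LP}
\|\cI(X-R_kX)\|_{C^s}\le C\frac{N^d}n\sum_{l>k}2^{ls}\|Q_lX\|_\infty.
\end{equation}

\begin{lemma}\label{Lred}
Suppose that for every $\eps>0$,
\begin{equation}\label{goal}
\lim_{k\to\infty}\limsup_{n\to\infty}
\P_n\bigl(\|\cI(X-R_kX)\|_{C^s}>\eps\bigr)=0.
\end{equation}
Then $\nu$ has a.s.\ a density $f\in C_0^s$, and $f_n\dto f$ in $C_0^s$.
\end{lemma}

\begin{proof}
Let $\phi^{(k)}(x):=2^{kd}\phi(2^kx)$. For $N\ge2^k$, the function
$\cI R_kX$ is the interpolant of $\phi^{(k)}*\nu_n$ on $N^{-1}\bbZ^d$. By
Taylor's formula, the $i$th derivatives of these two functions differ by
$O(N^{i-2})$ for $i\le2$ and fixed $k$. So their distance in $C^s$ is
$O(N^{s-2})=o(1)$. Convolution with $\phi^{(k)}$ maps probability
measures continuously into $C_0^s$, and thus
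$\cI R_kX_n\dto\phi^{(k)}*\nu$.

By \eqref{goal}, the laws of $f_n$ form a Cauchy sequence in the
Prokhorov metric on the separable Banach space $C_0^s$. Hence
$f_n\dto f$ for some $f$, and $\phi^{(k)}*\nu\dto f$ as $k\to\infty$.
Integrating against test functions shows that $f(x)\,dx$ has the law of
$\nu$.
\end{proof}

\section{Proof of convergence for $d=1$ and $s\le1$}\label{Sone}

In this section $d=1$, and we work in the setting of either theorem,
with $\beta=2$ under \eqref{Aeta}.

Suppose first that $s<\beta-1$. As in \cite{BMJ,DJ}, it is then enough to
estimate the Fourier transform of the profile. Take $a=b_n$. The terms of
$\widehat{M^a}(t)$, in breadth-first order, are martingale differences
with conditional second moments at most $V(a)$. Lemma~\ref{Ltransfer}
with $p=2$, together with \eqref{big} and \eqref{V}, gives
\[
\E_n|\widehat M(t)|\le C\bigl(nV(b_n)\bigr)^{1/2}+Cn\tau(b_n)\le Cb_n.
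\]
The function $|1-\varphi(t)|$ is regularly varying at $0$ with index
$\beta$ \cite[Theorem 2.6.5]{IL}, and $|1-\varphi(1/N)|\asymp b_n/n$ by
the choice of $N$. Fix $\beta'$ with $1+s<\beta'<\beta$. By
\eqref{tanaka} and Potter's bounds \cite[Theorem 1.5.6]{BGT},
\[
\E_n|\widehat X(t)|\le\frac{Cb_n}{|1-\varphi(t)|}\le Cn(N|t|)^{-\beta'},
\qquad 1/N\le|t|\le\pi.
\]
Fourier inversion yields
$\E_n\|Q_kX\|_\infty\le C(n/N)2^{k(1-\beta')}$. By \eqref{LP}, this
proves \eqref{goal}. We have thus proved Theorem~\ref{T2}(i), and
Theorem~\ref{T1}(i) for $d=1$, $s<1$. Summing over $k$ also gives
\begin{equation}\label{sup1}
\E_n\|X\|_\infty\le Cn/N,\qquad\text{so}\qquad \P_n(\cE_A^c)\le C/A.
\end{equation}

For $s=1$ we assume \eqref{Aeta} and $\alpha=2$. We need a bound on
$M(J):=\sum_{j\in J}M(j)$ that is uniform over short intervals $J$. Its
proof is a chaining argument with a truncation depending on the scale, a
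device from the theory of empirical processes \cite{Oss}.

\begin{lemma}\label{Lchain}
Let $\alpha=2$, and let $\Omega_k$ be the supremum of $|M(J)|$ over all
intervals $J$ of at most $r_k$ integers. For fixed $k\ge1$ and $A\ge1$,
\[
\limsup_{n\to\infty}b_n^{-1}\E_n[\Omega_k;\cE_A]\le C_A2^{-k/4}.
\]
\end{lemma}

\begin{proof}
For $1\le2^m\le N$, put $\eps_m:=2^m/N$, $\theta_m:=b_n\eps_m^{1/2}$ and
$M_m:=M^{\theta_m}$. Let $\cD_m$ be the partition of $\bbZ$ into dyadic
intervals of length $2^m$. Define $z_m:=\sup_{I\in\cD_m}|M_m(I)|$, and
let $z_m^*$ be the supremum of $|M_m(J)|$ over all initial segments $J$
of intervals in $\cD_m$.

Apply Lemma~\ref{Lmart} to the indicators of the intervals in $\cD_m$,
with $p=4$, $u=An/N$, $A_0=2^m$ and $A_2=A_4=1$. We have
$nV(\theta_m)\le Cb_n^2$ and
$\E[\xi^4;\xi\le\theta_m]\le\theta_m^2V(\theta_m)$, so
\begin{equation}\label{zm}
\E_n[z_m;\cE_A]\le C_Ab_n\eps_m^{1/4}.
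\end{equation}

Let $m\ge1$, and let $J$ be an initial segment of $I\in\cD_m$. Then $J$
is an initial segment of an interval in $\cD_{m-1}$, possibly preceded by
one whole such interval. Hence $|M_{m-1}(J)|\le z_{m-1}^*+z_{m-1}$.

Next, $M_m-M_{m-1}=G_+-G_-$, where
$G_+:=\Pi^{\theta_{m-1}}-\Pi^{\theta_m}$ and
$G_-:=X*(\mu^{\theta_m}-\mu^{\theta_{m-1}})$ are non-negative. Therefore
\[
|(M_m-M_{m-1})(J)|\le\max\bigl(G_+(I),G_-(I)\bigr)
\le z_m+2z_{m-1}+G_-(I).
\]
On $\cE_A$, \eqref{V} gives
$G_-(I)\le2^m(An/N)\tau(\theta_{m-1})\le C_Ab_n\eps_m^{1/2}$. Thus, on
$\cE_A$,
\[
z_m^*\le z_{m-1}^*+z_m+3z_{m-1}+C_Ab_n\eps_m^{1/2}.
\]
Since $z_0^*=z_0$, summation and \eqref{zm} yield
$\E_n[z_m^*;\cE_A]\le C_Ab_n\eps_m^{1/4}$.

Now choose $m$ with $r_k\le2^m<2r_k$. An interval of length at most $2^m$
is a signed sum of at most three initial segments, so
$\Omega_k\le3z_m^*+\|M-M_m\|_1$. By \eqref{big}, the last term has mean
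at most $Cn\tau(2^{-k/2}b_n)$. This is $o(b_n)$ because $\alpha=2$.
\end{proof}

To pass from $M$ to $X$, let $\Delta g(j):=g(j+1)-2g(j)+g(j-1)$ and
\[
\gamma(j):=\tfrac12\bigl(\E|\eta-j|-|j|\bigr).
\]
Since $\E\eta=0$, $\gamma(j)$ equals $\E(\eta-j)_+$ for $j\ge0$ and
$\E(j-\eta)_+$ for $j\le0$. Hence $\gamma\ge0$ and
$\sum_j\gamma(j)=\frac12\E\eta^2\in(0,\infty)$. Further,
$\Delta\gamma=\mu-\delta_0$, that is,
$(2-2\cos t)\widehat\gamma(t)=1-\varphi(t)$. So $\widehat\gamma$ has no
zero, and by Wiener's lemma $\gamma$ has a convolution inverse
$w\in\ell^1$. Now \eqref{tanaka} becomes
\[
\Delta X=-w*(\delta_0+M).
\]
Summing over an interval, we find
$|\nabla X(x)-\nabla X(y)|\le\|w\|_1(1+\Omega_k)$ for $|x-y|\le r_k$.
Since $\sum_j\phi_r(j)=1$ and $\sum_j|\phi_r(j)|(1+|j|/r)\le C$, it
follows that
\[
\|\nabla(X-R_kX)\|_\infty\le C(1+\Omega_k).
\]
As $N^2/n=1/b_n$, \eqref{interp} bounds the derivative of
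$\cI(X-R_kX)$ by $C(1+\Omega_k)/b_n$. Lemma~\ref{Lchain}, \eqref{sup1}
and the case $s=0$ now give \eqref{goal} for $s=1$. This proves
Theorem~\ref{T1}(i) for $d=s=1$, and the ``if'' part of
Theorem~\ref{T2}(ii).

\section{Proof of Theorem~\ref{T1}(i) in the remaining cases}\label{Shigh}

For $d+s\ge2$ and $s<2-d/2$, define
\begin{equation}\label{an}
a_n:=\begin{cases}
b_n/\log n,&d=2,\ s=0,\\
b_nN^{2-d-s},&\text{otherwise}.
\end{cases}
\end{equation}
Under \eqref{Axi} we have $b_n=N^2$, $n=N^4$ and $H(a_n)\asymp n$.

Assume now the hypotheses of Theorem~\ref{T1}(i), with $d+s>2$ or
$(d,s)=(2,0)$. Fix $p>8$ so large that $\delta:=2-d/2-s-d/p>0$. The
function $H$ is regularly varying with index in $[2,8)$. So \eqref{tail}
and Karamata's theorem give $\E[\xi^p;\xi\le a]=o(a^p/H(a))$ and
$\tau(a)=o(a/H(a))$ as $a\to\infty$. Hence
\begin{equation}\label{en}
e_n:=1+\bigl(n\E[\xi^p;\xi\le a_n]\bigr)^{1/p}+n\tau(a_n)=o(a_n).
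\end{equation}

Let $k\ge1$ with $r:=r_k\ge1/2$, and define $K_k$ by
$\widehat K_k=\widehat Q_k/(1-\varphi)$. By \eqref{tanaka},
\[
Q_kX=K_k*M^{a_n}+K_k*(\delta_0+M-M^{a_n}).
\]
By \eqref{phi}, $\widehat K_k$ is bounded by $Cr^2$, and its support has
measure at most $Cr^{-d}$. Therefore
\[
\|K_k\|_\infty\le Cr^{2-d},\qquad \|K_k\|_2\le Cr^{2-d/2},\qquad
\|K_k\|_p\le Cr^{2-d+d/p}.
\]
The function $K_k*M^{a_n}$ has the same frequency support as $Q_k$, so
the proof of \eqref{bern} gives
$\|K_k*M^{a_n}\|_\infty\le Cr^{-d/p}\|K_k*M^{a_n}\|_p$. We apply
\eqref{conv} to this term, and \eqref{big} to the other one. The result
is
\[
\E_n\bigl[\|Q_kX\|_\infty;\cE_A\bigr]
\le CA^{1/2}N^{4-d}2^{-k(2-d/2-d/p)}+Ce_nr_k^{2-d}.
\]
Moreover,
\[
\sum_{k:\,r_k\ge1/2}2^{ks}r_k^{2-d}
=N^s\sum_{k:\,r_k\ge1/2}r_k^{2-d-s}\le CN^{4-d}/a_n,
\]
since the middle sum is $O(1)$ if $d+s>2$ and $O(\log n)$ if
$(d,s)=(2,0)$. Consequently, for all $k\ge0$ and $A\ge1$,
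\begin{equation}\label{main}
\frac{N^d}n\sum_{l>k}2^{ls}\E_n\bigl[\|Q_lX\|_\infty;\cE_A\bigr]
\le CA^{1/2}2^{-\delta k}+C\frac{e_n}{a_n}.
\end{equation}

It remains to remove the restriction to $\cE_A$. Let
$\Lambda:=N^d\|X\|_\infty/n$. Taking $k=0$ in \eqref{main} and adding the
term $R_0X$, we get $\E_n[\Lambda;\Lambda\le A]\le CA^{1/2}$ for every
$A\ge1$. Hence $\P_n(A/2<\Lambda\le A)\le CA^{-1/2}$. Summing this bound
over $2A,4A,\dots$ gives $\P_n(\cE_A^c)\le CA^{-1/2}$.

Together with \eqref{LP}, \eqref{en} and \eqref{main}, this proves
\eqref{goal}. Theorem~\ref{T1}(i) follows from Lemmas \ref{Lweak} and
\ref{Lred}. \qed

\section{Proof of the converse statements}\label{Snec}

Throughout this section we assume \eqref{Aeta} and that $(f_n)$ is tight
in $C_0^s$. Then $\sup_n\P_n(\cE_A^c)\to0$ as $A\to\infty$. Define
\[
\omega(f,h):=\sup_x\sup_{|y|\le h}
\bigl|f(x+y)-f(x)-\one\{s\ge1\}\,y\cdot Df(x)\bigr|.
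\]
The seminorm $h^{-s}\omega(f,h)$ is at most $C\|f\|_{C^s}$, and it tends
to $0$ as $h\to0$ when $f\in C_c^\infty$. It therefore tends to $0$
uniformly on compact subsets of $C_0^s$. For a centred probability
distribution $\lambda$ on $\bbZ^d$,
\begin{equation}\label{mod}
\|X-\lambda*X\|_\infty\le\frac n{N^d}\sum_y\lambda(y)\,\omega(f_n,|y|/N).
\end{equation}
If $\lambda$ is fixed and has finite variance, dominated convergence
gives
\begin{equation}\label{small}
\|X-\lambda*X\|_\infty=\op(nN^{-d-s}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1}(ii)]
Let $\lambda$ be uniform on $\{\pm(1,0,\dots,0)\}$. The map
$g\mapsto g-\lambda*g$ is injective on finitely supported functions. In
particular $\|X-\lambda*X\|_\infty\ge1/2$, which contradicts
\eqref{small} if $d\ge4$. So let $d\le3$.

Since ISE is not deterministic, Lemma~\ref{Lweak} shows that $X_m$ is not
deterministic for some $m$. Choose $y$ such that
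$\zeta:=(X_m-\lambda*X_m)(y)$, which is bounded, is not a.s.\ constant.
Let $\cV$ be the set of vertices of $T_n$ that have exactly $m$
descendants, counting the vertex itself. Then $|\cV|/n\to q_m>0$ in
probability \cite{AldousFringe}, \cite[Theorem 7.12]{Janson}.

By Lemma~\ref{Lweak}, there is $R$ such that, for large $n$ and with
probability at least $1/2$, at least $q_mn/4$ vertices in $\cV$ have
$|L_v|\le RN$. Hence, with probability at least $1/2$, some $x\in\bbZ^d$
is the label of at least $cN^{4-d}$ vertices in $\cV$.

Condition on $\cV$ and on the labelled tree with the proper descendants
of $\cV$ removed. The subtrees rooted in $\cV$, with labels relative to
their roots, are then independent copies of $T_m$. If $x$ is as above,
$(X-\lambda*X)(x+y)$ is thus a sum of at least $cN^{4-d}$ independent
copies of $\zeta$ and a further independent term. By the central limit
theorem, its absolute value is at most $\eps N^{2-d/2}$ with conditional
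probability at most $C\eps+o(1)$.

So $\|X-\lambda*X\|_\infty$ is not $\op(N^{2-d/2})$. By \eqref{small}, we
must have $4-d-s>2-d/2$, that is, $s<2-d/2$.
\end{proof}

The next lemma holds for every $\xi$ considered in Section~\ref{Smart}.

\begin{lemma}\label{Lnec}
Suppose that $d+s\ge2$ and $s<2-d/2$, that the broods are concentrated,
and that $(f_n)$ is tight in $C_0^s$. Then $n\P(\xi>a_n)\to0$, with $a_n$
as in \eqref{an}.
\end{lemma}

\begin{proof}
Let $a:=b_nN^{-d/2}$. Then $a\to\infty$, since $b_n\ge c\sqrt n$ and
$d\le3$, and $a=o(a_n)$. By \eqref{V},
$n\E[\xi^p;\xi\le a]\le Ca^{p-2}b_n^2=Ca^pN^d$. Hence \eqref{conv} with
$K=\delta_0$ gives $\E_n[\|M^a\|_\infty;\cE_A]\le C_AaN^{d/p}$ for every
$p>2$. On $\cE_A$, we also have
\[
\|X*(\mu-\mu^a)\|_\infty\le AnN^{-d}\tau(a)\le C_Aa.
\]
By \eqref{tanaka} and \eqref{big}, it follows that for every $\delta>0$,
\begin{equation}\label{pos}
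\|X-\mu*X-\Pi^a\|_\infty=\Op(b_nN^{-d/2+\delta}).
\end{equation}

We claim that $\|\Pi^a\|_\infty=\op(a_n)$. If $(d,s)\ne(2,0)$, then
$a_n=nN^{-d-s}$. The claim then follows from \eqref{small} with
$\lambda=\mu$ and from \eqref{pos}, because $-d/2<2-d-s$.

If $(d,s)=(2,0)$, put $z:=1-N^{-1/2}$ and $G:=\sum_{j\ge0}z^j\mu^{*j}$.
Then $\|G\|_1=N^{1/2}$, and $\lambda:=(1-z)G$ is a centred probability
distribution with variance $O(N^{1/2})$. Taking Fourier transforms shows
that
\[
zG*(X-\mu*X)=X-\lambda*X.
\]
The right side is $\op(n/N^2)=\op(b_n)$ uniformly, by \eqref{mod} and
Chebyshev's inequality. By \eqref{pos} with $\delta=1/4$, we get
$\|G*\Pi^a\|_\infty=\op(b_n)$. Now $G*\Pi^a\ge G(0)\Pi^a\ge0$, and by
\eqref{phi}
\[
G(0)=\frac1{4\pi^2}\int_{[-\pi,\pi]^2}
\operatorname{Re}\frac{dt}{1-z\varphi(t)}
\ge c\int_{|t|\le1}\frac{dt}{N^{-1/2}+|t|^2}\ge c\log n.
\]
This proves the claim in this case too.

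Suppose that $n\P(\xi>a_n)\ge c$ along a subsequence. As the broods are
concentrated, Lemma~\ref{Lbrood} shows that, with probability bounded
below, some vertex has $\xi_v>a_n>a$ and $\|\Xi_v\|_\infty\ge ca_n$. Then
$\|\Pi^a\|_\infty\ge ca_n$, contradicting the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(iii)]
We show that tightness implies \eqref{tail}. This condition is automatic
if $d+s<2$. Otherwise Lemma~\ref{Lnec} and $H(a_n)\asymp n$ give
$H(a_n)\P(\xi>a_n)\to0$. Every large $x$ satisfies $a_n\le x\le2a_n$ for
some permitted $n$, and \eqref{tail} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(ii)]
The ``if'' part was proved in Section~\ref{Sone}. Tightness in $C_0^s$
implies tightness in $C_0^{s'}$ for $s'<s$. So it suffices to exclude
tightness when $d=1$ and $1<s<3/2$, when $d\in\{2,3\}$ and $s=0$, and
when $d=s=1$ and $\alpha<2$. In each of these cases, tightness would
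imply $n\P(\xi>a_n)\to0$ by Lemma~\ref{Lnec}.

If $\alpha<2$, this contradicts $a_n\le b_n$ and
$\P(\xi>b_n)\asymp1/n$.

If $\alpha=2$, then $a_n\le x:=b_n/\log n$ for large $n$. Since $V$ is
slowly varying and $\log n\asymp\log x$, Potter's bounds and \eqref{V}
give
\[
\P(\xi>x)\le\frac1n\le C\frac{V(b_n)}{b_n^2}
\le C\frac{V(x)}{x^2(\log x)^{3/2}}.
\]
By monotonicity and regular variation, the same bound holds for all large
$x$. Thus
\[
V(2x)\le V(x)+4x^2\P(\xi>x)\le V(x)\bigl(1+C(\log x)^{-3/2}\bigr).
\]
Iterating along powers of $2$ shows that $V$ is bounded. This contradicts
$\Var\xi=\infty$.
\end{proof}

\end{document}
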